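\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{rem}[prop]{\sc Remark}

\title{Strong chain recurrence, strong chain transitivity\\
and Lyapunov functions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Abbondandolo, Bernardi and Cardin characterized strongly chain
recurrent and strongly chain transitive flows by their Lipschitz Lyapunov
functions. We derive both characterizations from one observation: the cost of
reaching a given point by chains, as a function of the starting point, is up
to sign already a Lipschitz Lyapunov function. This removes the regularization
step of the earlier proofs. In a separate section we show that the application
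to outer rigidity of Lagrangian submanifolds does not need Arnaud's graph
theorem.
\end{abstract}

\section*{Introduction}

Consider a continuous flow $\psi=\{\psi_t\}_{t\in\R}$ on a metric space
$(X,d)$, which need not be compact. For $T\geq 0$, a {\em $T$-chain} from $x$
to $y$ is a list of $n\geq 1$ {\em steps} $(x_1,t_1),\dots,(x_n,t_n)$ in
$X\times[T,+\infty)$ with $x_1=x$. Its {\em cost} is
\[
\sum_{i=1}^n d(\psi_{t_i}(x_i),x_{i+1}), \qquad \mbox{where } x_{n+1}:=y.
\]
We write $L_T(x,y)\in[0,+\infty)$ for the infimum of the costs of all
$T$-chains from $x$ to $y$. A $T$-chain of cost less than $\epsilon$ is known
as a strong $(\epsilon,T)$-chain, a notion which goes back to Easton
\cite{eas78}. Thus $\psi$ is {\em strongly chain recurrent} when $L_T(x,x)=0$
for all $T$ and $x$, and {\em strongly chain transitive} when $L_T(x,y)=0$ for
all $T$, $x$ and $y$.

By a {\em Lyapunov function} we mean a real function on $X$ which is
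non-increasing along every orbit, and by a {\em first integral} one which is
constant along every orbit. Our main purpose is to give a simpler proof of the
following theorem of Abbondandolo, Bernardi and Cardin.

\begin{mainthm}[\cite{abc18}, Theorem 1]
\label{main1}
Suppose that for each $\tau\geq 0$ the maps $\psi_t$, $0\leq t\leq\tau$, have
a common Lipschitz constant. Then:
\begin{enumerate}[(i)]
\item Strong chain recurrence of $\psi$ is equivalent to all Lipschitz
Lyapunov functions being first integrals.
\item Strong chain transitivity of $\psi$ is equivalent to all Lipschitz
Lyapunov functions being constant.
\end{enumerate}
\end{mainthm}

The difficulty lies in producing Lyapunov functions. The idea of obtaining
them from the cost of chains is due to Fathi and Pageault \cite{fp15,pag11},
who treated homeomorphisms. For flows, the proof in \cite{abc18} fixes the
starting point and considers $L_T(x,\cdot)$. A triangle inequality for $L_T$
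shows that this function does not increase under $\psi_t$, but only for
$t\geq T$. It is therefore replaced by
$\max_{s\in[0,T]}L_T(x,\psi_s(\cdot))$. One then checks that this maximum is a
Lyapunov function, that it is Lipschitz, and, separately for (i) and (ii),
that it is still non-trivial. Bernardi and Florio \cite{bf19b} reprove (i) and
discuss (ii) on compact spaces. They combine the same maximum with series and
integral averages, and obtain a single Lipschitz Lyapunov function which
decreases strictly off the strongly chain recurrent set. See \cite{bfw20} for
an approach in the style of Conley, which yields continuous functions, and
\cite[Section 3]{bsw26} for a recent survey.

We fix the end point instead. A chain begins with a piece of orbit, and this
piece can be extended backwards for free, by any amount of time. As a result,
\[
x\mapsto -L_T(x,y)
\]
is a Lyapunov function as it stands. It is also Lipschitz and vanishes at
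$\psi_{-T}(y)$, and this settles (i) and (ii) at once. Neither the auxiliary
maximum nor the triangle inequality for $L_T$ is needed. The complete proof is
in Sections \ref{costsec} and \ref{charsec} and relies on no other result. It
also shows that the uniformity in the Lipschitz assumption can be dropped, see
Remark \ref{baire}.

The ingredients have precedents. For a homeomorphism, the dependence of the
cost on the starting point is estimated in \cite[Proposition 2.1]{fp15}.
Shifting and splitting the first step of a chain are standard operations, used
for instance in \cite[Proposition 3.1]{bf19a} and
\cite[Propositions 2.2 and 3.1]{bf19b}. Freezing either variable of a
potential is familiar from weak KAM theory. Our contribution is to notice
that, for flows, freezing the end point makes the regularization unnecessary.

In \cite[Theorem 3]{abc18}, statement (ii) is applied to analytic deformations
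of a Lagrangian submanifold of an optical hypersurface. That proof starts from
Arnaud's theorem \cite{arn10}, which shows that the submanifold is a graph. In
Section \ref{outersec}, on which Theorem \ref{main1} does not depend, we avoid
this step and obtain the following version. Here $M$ is a closed connected
manifold, $\lambda$ is the Liouville form of $T^*M$, and distances come from a
Riemannian metric.

\begin{mainthm}
\label{main2}
Let $\varphi_r:M\to T^*M$, $r\in[0,1]$, be a smooth family of Lagrangian
embeddings, with images $\Lambda_r$, such that the class
$[\varphi_r^*\lambda]\in H^1(M,\R)$ does not depend on $r$. Let
$H:T^*M\to\R$ be smooth, with $H=c$ on $\Lambda_0$ and $H\geq c$ on every
$\Lambda_r$. If the Hamiltonian flow of $H$ on $\Lambda_0$ is strongly chain
transitive, then for every $k\geq 1$
\[
\max_{z\in\Lambda_r}\mathrm{dist}(z,\Lambda_0)=O(r^k)\qquad\mbox{as } r\to 0.
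\]
\end{mainthm}

\section{Lyapunov functions and the cost of chains}
\label{costsec}

We begin with the usual telescoping estimate, compare
\cite[Propositions 1.6 and 3.2]{abc18}.

\begin{prop}
\label{bound}
If $h$ is a $C$-Lipschitz Lyapunov function, then
\[
h(y)\leq h(\psi_T(x))+C\,L_T(x,y)\qquad \forall x,y\in X,\ \forall T\geq 0.
\]
\end{prop}

\begin{proof}
Take a $T$-chain from $x$ to $y$ and put $d_i:=d(\psi_{t_i}(x_i),x_{i+1})$.
Since $t_i\geq T$,
\[
h(x_{i+1})\leq h(\psi_{t_i}(x_i))+C\,d_i\leq
\begin{cases}
h(\psi_T(x))+C\,d_1 & \mbox{if } i=1,\\
h(x_i)+C\,d_i & \mbox{if } i\geq 2.
\end{cases}
\]
Add these inequalities and take the infimum over all chains.
\end{proof}

The next proposition provides all the Lyapunov functions that we need.

\begin{prop}
\label{key}
Let $y\in X$ and $T\geq 0$, and suppose that $\psi_t$ is $C$-Lipschitz for all
$t\in[T,2T]$. Then $-L_T(\cdot,y)$ is a $C$-Lipschitz Lyapunov function which
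vanishes at $\psi_{-T}(y)$.
\end{prop}

\begin{proof}
The single step $(\psi_{-T}(y),T)$ is a $T$-chain to $y$ of cost zero, so
$L_T(\psi_{-T}(y),y)=0$.

Let $s\geq 0$. In a $T$-chain from $\psi_s(x)$ to $y$, replace the first step
$(\psi_s(x),t_1)$ by $(x,t_1+s)$. This gives a $T$-chain from $x$ to $y$ of
the same cost. Hence
\[
L_T(x,y)\leq L_T(\psi_s(x),y),
\]
that is, $-L_T(\cdot,y)$ is a Lyapunov function.

Now take a $T$-chain from $x$ to $y$. We may assume that $t_1\leq 2T$, because
otherwise $(x,t_1)$ can be split into the two steps $(x,T)$,
$(\psi_T(x),t_1-T)$ without changing the cost. Replacing the first step
$(x,t_1)$ by $(x',t_1)$ affects only the first summand of the cost, and by at
most $d(\psi_{t_1}(x),\psi_{t_1}(x'))\leq C\,d(x,x')$. Hence
\[
L_T(x',y)\leq L_T(x,y)+C\,d(x,x')\qquad\forall x,x'\in X,
\]
which is the Lipschitz bound.
\end{proof}

\section{Characterization of strong chain recurrence and transitivity}
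\label{charsec}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $h$ be a Lipschitz Lyapunov function. By Proposition \ref{bound},
\[
L_T(x,y)=0\quad\Longrightarrow\quad h(y)\leq h(\psi_T(x))\leq h(x).
\]
If $\psi$ is strongly chain recurrent, we may take $y=x$ and obtain
$h(\psi_T(x))=h(x)$ for all $x\in X$ and $T\geq 0$, so $h$ is a first
integral. If $\psi$ is strongly chain transitive, we obtain $h(y)\leq h(x)$
for all $x,y\in X$, so $h$ is constant.

Conversely, fix any $y\in X$ and $T\geq 0$. By Proposition \ref{key},
$-L_T(\cdot,y)$ is a Lipschitz Lyapunov function which vanishes at
$\psi_{-T}(y)$. If it is a first integral, then it also vanishes at $y$, that
is, $L_T(y,y)=0$. If it is constant, then $L_T(x,y)=0$ for all $x\in X$. As
$y$ and $T$ are arbitrary, this completes the proof of (i) and (ii).
\end{proof}

\begin{rem}
{\em The argument works one point at a time. If $y$ is not strongly chain
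recurrent, that is, if $L_T(y,y)>0$ for some $T$, then $-L_T(\cdot,y)$ is not
constant along the orbit of $y$. This recovers the Lipschitz case of
\cite[Proposition 2.1]{abc18}.}
\end{rem}

\begin{rem}
\label{baire}
{\em Theorem \ref{main1} remains true if each $\psi_t$, $t\geq 0$, is merely
assumed to be Lipschitz. Indeed, $L_T$ is non-decreasing in $T$, so
Proposition \ref{key} is needed only for large $T$, and for such $T$ its
hypothesis follows from a classical argument in semigroup theory. The sets
$\{t\geq 0\mid \psi_t \mbox{ is $k$-Lipschitz}\}$, $k=1,2,\dots$, are closed
and cover $[0,+\infty)$. By Baire's theorem, one of them contains an interval
$[a,b]$ with $a<b$. Every $t\geq a$ can be written as $s+j(b-a)$ with
$s\in[a,b]$ and an integer $0\leq j\leq t/(b-a)$. Then
$\mathrm{Lip}(\psi_t)\leq k\,\mathrm{Lip}(\psi_{b-a})^j$, which is bounded on
$[T,2T]$ for every $T\geq a$.}
\end{rem}

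\section{Outer rigidity of Lagrangian submanifolds}
\label{outersec}

We use Weinstein's neighborhood theorem \cite{wei71}: a closed Lagrangian
submanifold $\Lambda$ of a symplectic manifold has a neighborhood which is
symplectomorphic to a neighborhood of the zero section of $T^*\Lambda$, by a
map which restricts to the identity on $\Lambda$. In these coordinates, the
Taylor expansion of \cite[Section 6]{abc18} applies with no convexity
assumption on $H$.

\begin{proof}[Proof of Theorem \ref{main2}]
We work in a Weinstein neighborhood of $\Lambda:=\Lambda_0$, with points
$(q,p)\in T^*\Lambda$. For small $r$, the submanifold $\Lambda_r$ is the image
of a closed one-form $\theta_r$ on $\Lambda$, which depends smoothly on $r$
and vanishes for $r=0$. The Liouville form $\lambda'$ of $T^*\Lambda$ differs
from $\lambda$ by a closed form. Hence $[\varphi_r^*\lambda']$ is also
independent of $r$, and so equals $[\varphi_0^*\lambda']=0$. This means that
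$\theta_r$ is exact. Since $H=c$ on the zero section, the Hamiltonian vector
field restricts there to the tangent field $Y(q)=\partial_pH(q,0)$, and
\[
H(q,p)=c+\langle p,Y(q)\rangle+O(|p|^2).
\]

It is enough to show that all $r$-derivatives of $\theta_r$ vanish at $r=0$.
If they do not, then $\theta_r=r^k\eta+O(r^{k+1})$ uniformly on $\Lambda$, for
some $k\geq 1$ and some smooth one-form $\eta\neq 0$. As a uniform limit of
the exact forms $r^{-k}\theta_r$, the form $\eta$ has zero integral on every
loop, so $\eta=dv$ with $v$ smooth. Since $2k\geq k+1$,
\[
0\leq H(q,\theta_r(q))-c=r^k\,dv(q)[Y(q)]+O(r^{k+1})\qquad\forall q\in\Lambda.
\]
Letting $r\to 0$ we find $dv[Y]\geq 0$. Thus $-v$ is a smooth, hence
Lipschitz, Lyapunov function for the flow on the compact manifold $\Lambda$.
By Theorem \ref{main1} (ii) it is constant, which contradicts $\eta\neq 0$.
\end{proof}

\begin{rem}
{\em In the setting of \cite[Theorem 3]{abc18}, the class
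$[\varphi_r^*\lambda]$ is the Liouville class of $\Lambda_r$, and
$\{H\geq c\}$ is the closed region outside the optical hypersurface. The
family is assumed there to be analytic. This assumption serves to guarantee
that a non-constant family leaves $\Lambda_0$ at some finite order in $r$.
Theorem \ref{main2} excludes this, so the family is constant.}
\end{rem}

\end{document}
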